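# New coins from old, pointwise: the attainable rates of Bernoulli factories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holtz, Nazarov and Peres characterized the functions $f$ for which an $f(p)$-coin can be simulated from a $p$-coin at the rate $\Delta_n(p)^\alpha$, for $\alpha\notin\mathbb N$. We characterize simulability at every doubling rate $\psi(p,n)$, for coins and for dice. There are exactly two obstructions: local polynomial approximation of $f$, and a condition of iterated-logarithm type. As consequences, we prove the Holtz–Nazarov–Peres conjecture for integer $\alpha$ and extend their theorem to general moduli of smoothness. We determine the optimal tail at each interior $p$. One factory attains all these optima up to a factor $\log\log n$ in time, and this factor is necessary. We also obtain necessary and sufficient conditions for finite moments.

## 1. Introduction

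Let $S$ be the simplex of probability vectors $p=(p_1,\dots,p_k)$, $k\ge2$. For a coin ($k=2$) we identify $S$ with $[0,1]$. We observe independent rolls of a die with unknown law $p$, and may use auxiliary randomness.

An *estimator* is a stopping time $\tau\ge1$, almost surely finite for every $p\in S$, together with a bounded output $Y$ determined at time $\tau$. A *factory* for $f$ is an estimator with $Y\in\{0,1\}$ and $\mathbb E_pY=f(p)$ for all $p\in S$. Its stopping time is denoted by $N$. We say that $f$ is *simulable at rate* $\psi$ if some factory satisfies
$$\mathbb P_p(N\ge n)\lesssim\psi(p,n)\qquad(p\in S,\ n\ge1).$$
Here $n$ is real, and implied constants never depend on $p$ or $n$. Our results are unchanged if, as in [HNP], the auxiliary randomness is limited to one fair bit per roll (see §2).

**Throughout, $f:S\to(0,1)$ is continuous.**

### Previous results

For coins, Keane and O'Brien [KO] showed that factories exist, and Nacu and Peres [NP] showed that exponential tails correspond to analyticity. Put
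$$\Delta_n(p)=\max\{\sqrt{p(1-p)/n},\,1/n\}.$$
Holtz, Nazarov and Peres [HNP] proved that, for noninteger $\alpha>0$, $f$ is simulable at rate $\Delta_n^\alpha$ if and only if $f\in C^\alpha[0,1]$. For integer $\alpha$ they proved that $f^{(\alpha-1)}$ must lie in the Zygmund class, and conjectured the converse. They also asked which $f$ can be simulated with a finite moment of given order.

Recently Taylor [Ta] proved, for dice, that the uniform rate $n^{-q}$ is attainable if and only if polynomials of degree $d$ approximate $f$ with error $O(d^{-2q})$. With Jackson's theorem this gives the conjectured bound on compact subsets of $(0,1)$, but not near the endpoints. Mendo [M] obtained asymptotically optimal expected running times for a class of power series.

To my knowledge, these are the only subexponential rates for which a characterization was known.

### Definitions

Let $D=\{1,4,16,\dots\}$, and write
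$$h(p,y)^2=\tfrac12\sum_i(\sqrt{p_i}-\sqrt{y_i})^2,\qquad \chi^2(y|p)=\sum_i\frac{(y_i-p_i)^2}{p_i},$$
with $0/0=0$ and $c/0=\infty$ for $c>0$. The Hellinger distance $h$ is a metric bounded by $1$. For $n>0$ put
$$B_n(p)=\{y\in S:h(p,y)^2\le1/n\},\qquad \operatorname{osc}_r(f;p,n)=\inf_{\deg P<r}\ \sup_{B_n(p)}|f-P|,$$
where $P$ ranges over polynomials.

A **rate of order** $A>0$ is a function $\psi:S\times[1,\infty)\to(0,\infty)$ that is nonincreasing in $n$, tends to $0$ uniformly, and satisfies, for some $H$, the doubling condition
$$\psi(y,m)\le H(n/m)^A\,\psi(p,n)\qquad(1\le m\le n,\ y\in B_m(p)).\tag{R}$$

Given $\psi$ and $K\ge2$, call $n\in D$ *critical* for $(p,\eta,L)$ if
$$\psi(p,n)\ge K\eta,\qquad\text{while }\psi(y,n)\le\eta\text{ for some }y\text{ with }n\chi^2(y|p)\le L.$$
The rate $\psi$ is **admissible** if, for some $K$, there are at most $e^{KL}$ critical $n$ for every $p\in S$, $\eta>0$ and $L\ge1$. This property persists when $K$ is increased. In words, a much lower level set of $\psi$ may stay within $\sqrt L$ standard deviations of $p$ for only $e^{O(L)}$ scales.

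### New results

**Theorem 1 (all rates).** *Let $\psi$ be a rate of order $A$, and let $r>2A$ be an integer. Then $f$ is simulable at rate $\psi$ if and only if there is an admissible rate $\varphi$ of order $A$ with*
$$\operatorname{osc}_r(f;p,n)\lesssim\varphi(p,n)\lesssim\psi(p,n).$$
*In particular, if $\psi$ is admissible, then $f$ is simulable at rate $\psi$ if and only if $\operatorname{osc}_r(f;p,n)\lesssim\psi(p,n)$.*

By Lemma 6 below, a rate is admissible if it does not depend on $p$, or if $n^a\psi(p,n)$ is nonincreasing in $n$ for some $a>0$. This covers the rates of [HNP] and [Ta], as well as rates adapted to the singularities of $f$.

For example, $(1+|p-\frac12|)/3$ is simulable at rate $n^{-1/2}(1+n(p-\frac12)^2)^{-b}$ for any $b>0$. The two earlier theorems give at best $n^{-1/2}$ in the interior.

Let $\omega_r(f,t)$ denote the usual modulus of smoothness of order $r$.

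**Theorem 2 (moduli of smoothness).** *Let $k=2$.*

*(a) Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(0+)=0$ and $\omega(\lambda t)\lesssim\lambda^A\omega(t)$ for $\lambda\ge1$. Let $r>2A$. Then $f$ is simulable at rate $\omega(\Delta_n(p))$ if and only if $\omega_r(f,t)\lesssim\omega(t)$.*

*(b) For each $r\ge1$, every $f$ is simulable at rate $\omega_r(f,\Delta_n(p))+\Delta_n(p)^r$.*

*(c) The conjecture of [HNP] holds: for $\alpha\in\mathbb N$, $f$ is simulable at rate $\Delta_n^\alpha$ if and only if $f\in C^{\alpha-1}[0,1]$ and $f^{(\alpha-1)}$ is in the Zygmund class.*

For a nonnegative function $v(p,n)$ define its *envelope of order $A$* by
$$M_v(p,m)=\sup_{y\in B_m(p)}v(y,m),\qquad v^*(p,n)=\sup_{1\le m\le n}(m/n)^AM_v(p,m).$$
Put $\ell(n)=\log(e+\log n)$ and $p_{\min}=\min_ip_i$.

**Theorem 3 (pointwise optimality).** *Let $r>2A$ and $\Omega=(\operatorname{osc}_r(f;\cdot,\cdot)+n^{-A})^*$.*

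*(a) For every factory for $f$ and every interior $p$,*
$$\Omega(p,n)\le C_{A,r}\Big(\sup_{1\le m\le n}(m/n)^A\,\mathbb P_p(N\ge m)+(np_{\min})^{-A}\Big).$$

*(b) For each $p^0\in S$, some factory for $f$ has $\mathbb P_{p^0}(N\ge n)\lesssim\Omega(p^0,n)$.*

*(c) $f$ is simulable at rate $\Omega(p,n/\ell(n))$.*

*(d) There is an $f$ on $[0,1]$ for which (c) fails whenever $\ell$ is replaced by a function $\ell_0$ with $1\le\ell_0(n)\le n$ and $\ell_0(n)=o(\log\log n)$.*

Thus, disregarding decay faster than $n^{-A}$, the best possible tail at an interior point $p$ is $\Omega(p,\cdot)$. Part (d) with $\ell_0=1$ shows that admissibility cannot be omitted from Theorem 1.

**Theorem 4 (moments).** *Let $0<s<A<r/2$ and $J_s(p)=\sum_{n\in D}n^s\operatorname{osc}_r(f;p,n)$.*

*(a) For an interior point $p$, some factory has $\mathbb E_pN^s<\infty$ if and only if $J_s(p)<\infty$.*

*(b) Let $U$ be any set of interior points. Some factory has $\mathbb E_pN^s<\infty$ for all $p\in U$ if and only if some admissible rate $\varphi\gtrsim\operatorname{osc}_r(f;\cdot,\cdot)$ has $\sum_{n\in D}n^s\varphi(p,n)<\infty$ on $U$. It suffices that $\sum_{n\in D}(n\ell(n))^s\operatorname{osc}_r(f;p,n)<\infty$ on $U$.*

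*(c) Let $\mu$ be a probability measure on $S$ with $\mu(B_m(p))\lesssim(n/m)^\beta\mu(B_n(p))$ for $m\le n$. Let $s>\beta$ and $1\le q<\infty$. Some factory has $\int(\mathbb E_pN^s)^q\,d\mu(p)<\infty$ if and only if $J_s\in L^q(\mu)$.*

The Jeffreys prior has $\beta=(k-1)/2$, so for coins (c) includes the expected running time. The condition $J_s\in L^q$ is the oscillation description of the Triebel–Lizorkin space $F^{2s}_{q,1}$ (see [Tr, §3.5], [HW]), with Hellinger balls in place of Euclidean ones. For $q=1$ it is a Besov condition with boundary effects, as [HNP] anticipated.

**Origins of the ideas.** Iterating on a residual goes back to [KO]. The mixture at the end of §4 is also used in [Ta], and the block decomposition in Lemma 8 follows [HNP]. The envelope is a maximal function of Peetre type, and we use the absorption argument customary for such functions. The factor $\log\log n$ is related to Farrell's lower bound for sequential tests [F].

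We do not treat superpolynomial rates, functions that touch $0$ or $1$, or computational cost.

## 2. Preliminaries

**Geometry.** The function $y\mapsto h(p,y)^2=1-\sum_i\sqrt{p_iy_i}$ is convex, so balls are convex. If $y\in B_n(p)$, then $B_n(y)\subset B_{n/4}(p)$.

For $v\in\mathbb C^k$ put $[v]_p=\sum_i\min(|v_i|,|v_i|^2/p_i)$. Since
$$\max(p_i,|y_i-p_i|)\le(\sqrt{y_i}+\sqrt{p_i})^2\le6\max(p_i,|y_i-p_i|),$$
we have
$$2h(p,y)^2\le[y-p]_p\le12h(p,y)^2,\qquad [y-p]_p\le\chi^2(y|p).\tag{1}$$
The last inequality is an equality if $y_i\le2p_i$ for all $i$.

**Sampling.** For an integer $m$, an *$m$-sample* is the empirical distribution $x$ of $km$ fresh rolls. It satisfies
$$\mathbb P_p\big(h(p,x)^2\ge t\big)\le2ke^{-mt}.\tag{2}$$
Indeed, on this event some $i$ has $(\sqrt{x_i}-\sqrt{p_i})^2\ge2t/k$. Now apply Chernoff's bound, using that the binary relative entropy of $a$ with respect to $b$ is at least $(\sqrt a-\sqrt b)^2$.

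**Rates.** Taking $m=1$, and then $m=\min(n,h(p,y)^{-2})$, in (R) gives
$$\psi(p,n)\gtrsim n^{-A},\qquad\psi(y,n)\le H\max\big(1,nh(p,y)^2\big)^A\psi(p,n).\tag{3}$$

**Fair bits.** Given a factory, let $L_n$ and $1-U_n$ be the conditional probabilities of $\{N\le n,Y=1\}$ and $\{N\le n,Y=0\}$ given the first $n$ rolls. Then $L_n$ increases and $U_n$ decreases, almost surely to a common limit with mean $f(p)$.

Reveal one binary digit of a uniform variable $V$ with each roll. Output $1$ once the dyadic interval known to contain $V$ lies in $[0,L_n]$, and output $0$ once it lies in $[U_n,1]$. This is a factory for $f$, and it runs past time $n$ with probability at most $\mathbb P_p(N>n)+2^{1-n}$. By (3) the extra term is harmless. We may therefore use auxiliary randomness freely.

**Lemma 5.** *Let $v\ge0$ be bounded, not identically zero, and nonincreasing in $n$, with $v\to0$ uniformly. Then $v^*$ is a rate of order $A$ with $H=4^A$, and $v\le v^*$. If $v\le\psi$ and $\psi$ satisfies (R), then $v^*\le H\psi$.*

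*Proof.* The function $M_v(p,m)$ is nonincreasing in $m$ and tends to $0$ uniformly, so the same holds for $v^*$. Positivity follows from $B_1(p)=S$.

If $y\in B_m(p)$ and $1\le l\le m$, then $M_v(y,l)\le M_v(p,\max(1,l/4))$. This gives (R) with $H=4^A$. The remaining claims are immediate. ∎

The lemma applies to the tail $u(p,n)=\mathbb P_p(\tau\ge n)$ of any estimator. Indeed $u(\cdot,1)=1$, and the polynomials $u(\cdot,n)$ decrease to $0$ uniformly by Dini's theorem. For the same reason $p\mapsto\mathbb E_pY$ is continuous.

**Lemma 6.** *Let $\rho$ be a rate of order $A$ with $\rho(p,n)\lesssim(m/n)^a\rho(p,m)$ for $m\le n$, where $a>0$. Let $\omega$ be positive and nondecreasing, with $\omega(0+)=0$ and $\omega(\lambda t)\lesssim\lambda^\gamma\omega(t)$ for $\lambda\ge1$. Then $\omega\circ\rho$ is an admissible rate of order $\gamma A$.*

*Proof.* It is clearly a rate of this order. Let $\delta=\sup\{t:\omega(t)\le\eta\}$. If $n$ is critical with witness $y$, then $\rho(y,n)\le\delta\le\rho(p,n)$. By (1) and (3), $\delta\le\rho(p,n)\le HL^A\delta$. The decay of $\rho$ allows this for only $O(1+\log L)$ values $n\in D$. ∎

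Rates independent of $p$ are the case $\rho=1/n$.

## 3. Necessary conditions

In this section $u(p,n)=\mathbb P_p(\tau\ge n)$ for an estimator $(Y,\tau)$. "Determined at time $m$" means determined by the auxiliary randomness and the first $\lfloor m\rfloor$ rolls.

**Lemma 7.** *Let $Z$ be bounded and determined at time $m\ge1$. Put $G(y)=\mathbb E_yZ$ and $Q=\sup_{y\in B_m(p)}\mathbb E_y|Z|$. For $r\ge1$ and $n\ge m$ there is a polynomial $P$ of degree less than $r$, with $P(p)=G(p)$, such that*
$$\sup_{B_n(p)}|G-P|\le C_r(m/n)^{r/2}Q.$$

*Proof.* Write $G(z)=\sum_wc_wz_{w_1}\cdots z_{w_l}$, where $l=\lfloor m\rfloor$ and $c_w$ is the mean of $Z$ given the sequence of rolls $w$. This defines $G$ on $\mathbb C^k$.

Let $z=p+v$ with $\sum v_i=0$ and $[v]_p\le1/m$. Put $t=\sum|z_i|\ge1$ and $x=(|z_i|/t)_i\in S$. Then $|G(z)|\le t^l\,\mathbb E_x|Z|$. The inequalities $|z_i|\le p_i+|v_i|$ and $|z_i|\le(p_i^2+|z_i|^2)/(2p_i)$ give
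$$|z_i|\le p_i+\operatorname{Re}v_i+2\min(|v_i|,|v_i|^2/p_i).$$
Hence $t\le1+2/m$. Also $\sum_i(\sqrt{|z_i|}-\sqrt{p_i})^2\le[v]_p$. The vector $(\sqrt{x_i})$ is the projection of $(\sqrt{|z_i|})$ onto the Euclidean unit ball, so it is no farther from $(\sqrt{p_i})$. Thus $x\in B_m(p)$, and $|G(z)|\le e^2Q$.

Put $\varrho=\sqrt{n/(12m)}$. If $\varrho<2$, take $P=G(p)$. Otherwise let $P$ be the Taylor polynomial of $G$ at $p$ of degree $r-1$. For $y\in B_n(p)$ and complex $|\zeta|\le\varrho$, (1) gives $[\zeta(y-p)]_p\le12\varrho^2/n=1/m$. Cauchy's estimates for $\zeta\mapsto G(p+\zeta(y-p))$ now give
$$|G(y)-P(y)|\le e^2Q\sum_{j\ge r}\varrho^{-j}\le2e^2Q\varrho^{-r}.\qquad∎$$

**Lemma 8.** *If $|Y|\le1$, $F(p)=\mathbb E_pY$ and $r>2A$, then $\operatorname{osc}_r(F;p,n)\le C_{A,r}\,u^*(p,n)$.*

*Proof.* Let $m_j=4^{-j}n$. Split $Y$ into $Y\mathbf 1_{\{\tau\ge n\}}$ and the pieces $Y\mathbf 1_{\{m_{j+1}\le\tau<m_j\}}$, for those $j\ge0$ with $m_j>1$.

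The mean of the first piece is at most $u^*(p,n)$ in absolute value on $B_n(p)$. To the $j$th piece apply Lemma 7, with $m=m_j$ and
$$Q\le M_u(p,\max(1,m_{j+1}))\le4^{(j+1)A}u^*(p,n).$$
The resulting errors sum to at most $C_r\sum_j2^{-jr}4^{(j+1)A}u^*(p,n)$. ∎

**Lemma 9.** *If $\chi^2=\chi^2(y|p)<\infty$, there is $z\in S$ with $h(p,z)^2\le\chi^2/2$ such that every event $E$ determined at time $n$ satisfies*
$$\mathbb P_y(E)^2\le e^{n\chi^2}\,\mathbb P_p(E)\,\mathbb P_z(E).$$

*Proof.* Let $z_i=y_i^2/((1+\chi^2)p_i)$. Then $z\in S$ and $y_i=\sqrt{(1+\chi^2)p_iz_i}$. Hence $h(p,z)^2=1-(1+\chi^2)^{-1/2}\le\chi^2/2$. The inequality follows from Cauchy–Schwarz, applied to the sum over sequences of rolls. ∎

**Proposition 10.** *For every estimator, the rate $\psi=u^*$ is admissible.*

*Proof.* We first show that if $\psi(p,\cdot)$ is nearly constant over a long range, then $\psi$ cannot be much smaller at nearby points.

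**Claim.** There is $C_0=C_0(A)$ with the following property. Suppose that $L\ge1$, $n\ge W\ge e^{C_0L}$, and
$$\psi(p,nW)\ge(1-1/W)\,\psi(p,n/W).\tag{4}$$
Then $\psi(y,n)\ge\psi(p,n)/2$ whenever $n\chi^2(y|p)\le L$.

Put $T=\psi(p,n/W)$, so that $M_u(p,m)\le T$ for all $m\ge n/W$. Consider the supremum over $m$ that defines $\psi(p,nW)$. The terms with $m\le n/W$ are at most $W^{-2A}T$, and those with $n/W<m\le nW/2$ are at most $2^{-A}T$. If $C_0$ is large, both bounds are less than $(1-1/W)T$. So (4) forces
$$\sup_{B_{nW/2}(p)}u(\cdot,n)\ge(1-1/W)T.$$
Lemma 7 with $r=1$ and $Z=\mathbf 1_{\{\tau\ge n\}}$ then gives
$$(1-CW^{-1/2})T\le u(p,n)\le u(p,n/W)\le T.$$
Thus the event $E=\{n/W\le\tau<n\}$ has $\mathbb P_p(E)\le CW^{-1/2}T$.

Both $y$ and the point $z$ of Lemma 9 lie in $B_{n/L}(p)\subset B_{n/W}(p)$. In particular $\mathbb P_z(E)\le T$, and therefore
$$\mathbb P_y(E)\le Ce^{L/2}W^{-1/4}T.$$
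Lemma 7 with $r=1$ and $Z=\mathbf 1_{\{\tau\ge n/W\}}$ gives $u(y,n/W)\ge(1-C\sqrt{L/W})T$. For large $C_0$ we conclude that
$$\psi(y,n)\ge u(y,n/W)-\mathbb P_y(E)\ge T/2\ge\psi(p,n)/2.$$
This proves the claim.

Now let $n_1<\dots<n_t$ be critical for $(p,\eta,L)$, with $K\ge3$. By (3), $\eta\le\psi(p,n_j)\le HL^A\eta$ for all $j$. Put $w=\lceil C_0L\rceil$ and $W=4^w$.

For $w<j\le t-w$ we have $[n_j/W,n_jW]\subset[n_1,n_t]$. By the claim, (4) fails at $n_j$, so
$$\log\psi(p,n_j/W)-\log\psi(p,n_jW)\ge1/W.$$
Each interval $[m,4m]$ with $m\in D$ lies in at most $2w$ of the intervals $[n_j/W,n_jW]$. Summing over $j$ gives
$$(t-2w)/W\le2w\log(HL^A).$$
Hence $t\le e^{C_1L}$ with $C_1=C_1(A)$. Take $K=\max(3,C_1)$. ∎

**Proof of necessity in Theorem 1.** Let $u\lesssim\psi$ be the tail of a factory for $f$, and put $\varphi=u^*$. By Lemmas 5 and 8, $\varphi$ is a rate of order $A$ with $\operatorname{osc}_r(f;\cdot,\cdot)\lesssim\varphi\lesssim\psi$. It is admissible by Proposition 10. ∎

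We also need a Harnack inequality: the tail at one interior point controls the tails nearby.

**Proposition 11.** *For interior $p$,*
$$u^*(p,n)\le C_A\Big(\sup_{1\le m\le n}(m/n)^Au(p,m)+(np_{\min})^{-A}\Big).$$

*Proof.* Let $m\ge12/p_{\min}$ and $y\in B_m(p)$. By (1), $[y-p]_p\le12/m\le p_{\min}$. This forces $|y_i-p_i|\le p_i$ for all $i$, so $\chi^2(y|p)\le12/m$. Lemma 9 gives
$$M_u(p,m)^2\le e^{12}\,u(p,m)\,M_u(p,m/6).$$
Let $X=\sup_{1\le m\le n}m^AM_u(p,m)$ and $X_0=\sup_{1\le m\le n}m^Au(p,m)$. Both are finite, and
$$X\le\max\big\{(12/p_{\min})^A,\ (e^{12}6^AX_0X)^{1/2}\big\}.$$
Hence $X\le\max\{(12/p_{\min})^A,\,e^{12}6^AX_0\}$. Divide by $n^A$. ∎

## 4. The construction

It remains to simulate $f$ at an admissible rate $\psi$ of order $A$, assuming $\operatorname{osc}_r(f;\cdot,\cdot)\lesssim\psi$. Fix an integer $R>\max(r,6A)$, and enlarge the admissibility constant so that $K>H$. Constants $C$ may depend on $\psi$, $k$ and $R$, but not on the parameters $g,a,\eta,\Lambda$ below.

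The first lemma finds, without knowing $p$, a scale at which $\psi(p,\cdot)$ is small.

**Lemma 12.** *Let $\eta>0$, and let $\Lambda\ge1$ be an integer. There is a bounded random $\sigma\in D$, found using at most $C\Lambda\sigma$ rolls, such that for all $p\in S$ and $n\in D$,*
$$\mathbb P_p\big(\psi(p,\sigma)\ge K\eta\big)\le C2^{-\Lambda},\qquad\mathbb P_p(\sigma>n)\le C\Lambda\big(\psi(p,n)/\eta\big)^3.$$

*Proof.* Fix an integer $\kappa\ge24K$ with $2ke^{-\kappa}\le\frac12$, and let $Z_n=\{y:\psi(y,n)\le\eta\}$. For $n=1,4,16,\dots$ draw $\Lambda$ independent $\kappa n$-samples. Let $\sigma$ be the first $n$ for which all of them lie in $Z_n$. It is bounded because $Z_n=S$ for large $n$.

For a $\kappa n$-sample $x$, (2) and (3) give $\mathbb E_p\psi(x,n)^3\le C\psi(p,n)^3$. Markov's inequality and a union bound prove the second estimate.

For the first, let $D'=\{n\in D:\psi(p,n)\ge K\eta\}$ and $\pi_n=\mathbb P_p(x\in Z_n)$. If $n\in D'$, then $Z_n$ misses $B_n(p)$, since $K>H$. Thus $\pi_n\le\frac12$ by (2).

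Put $L_n=n\inf_{y\in Z_n}\chi^2(y|p)$. If $x\in Z_n$ and $x_i\le2p_i$ for all $i$, then $h(p,x)^2\ge L_n/(12n)$ by (1). Moreover
$$\mathbb P_p(x_i>2p_i)\le\min(t,1/t),\qquad t=k\kappa np_i,$$
by a union bound for the event $x_i>0$ and by Chebyshev's inequality. Therefore
$$\pi_n\le2ke^{-2KL_n}+\sum_i\min\big(k\kappa np_i,(k\kappa np_i)^{-1}\big).$$
The second term has a bounded sum over $n\in D$. The first has a bounded sum over $D'$, because by admissibility at most $e^{KL}$ elements of $D'$ have $L_n<L$, for each $L\ge1$. Hence
$$\mathbb P_p(\sigma\in D')\le\sum_{n\in D'}\pi_n^\Lambda\le2^{1-\Lambda}\sum_{n\in D'}\pi_n\le C2^{-\Lambda}.\qquad∎$$

The second lemma gives a bounded, nearly unbiased estimator at a prescribed scale. Norms are supremum norms on $S$.

**Lemma 13.** *Let $g$ be continuous with $\|g\|\le a$, and let $n,\Lambda\ge1$ be integers. There is an estimator $Y$ using at most $C\Lambda n$ rolls such that*
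$$|Y|\le C_Ra,\qquad|\mathbb E_pY-g(p)|\le\operatorname{osc}_R(g;p,n)+C2^{-\Lambda}a\quad(p\in S).$$
*Here $C_R\ge1$ depends only on $R$.*

*Proof.* Assume $a=1$. Draw independent $32\Lambda n$-samples $x,y^1,\dots,y^R$. Let $I=B_{4n}(x)$, and let $P$ be a best approximation to $g$ on $I$ of degree less than $R$. Then $|P|\le2$ on $I$.

Make $P$ homogeneous of degree $R$ by multiplying its terms by powers of the coordinate sum. Let $V$ be the value of the associated symmetric $R$-linear form at $(y^1,\dots,y^R)$. By independence, $\mathbb E_p[V\mid x]=P(p)$. The polarization formula reads
$$V=\frac1{R!}\sum_{\emptyset\ne J\subset\{1,\dots,R\}}(-1)^{R-|J|}\,|J|^R\,P\Big(\frac1{|J|}\sum_{j\in J}y^j\Big).\tag{5}$$
Let $Y=V$ if all $y^j$ lie in $I$, and $Y=0$ otherwise. Since $I$ is convex, (5) gives $|Y|\le C_R$.

By (2), the event $x\notin B_{16n}(p)$ has probability at most $2ke^{-2\Lambda}$, so it contributes $O(2^{-\Lambda})$ to the bias. Now condition on a value $x\in B_{16n}(p)$. Then
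$$B_{16n}(p)\subset I\subset B_n(p),$$
and so $|P(p)-g(p)|\le\operatorname{osc}_R(g;p,n)$.

For $y\in S$ put $t=\max(1,16nh(p,y)^2)$. By convexity of $h(p,\cdot)^2$, the segment from $p$ to $p+(y-p)/t$ lies in $B_{16n}(p)$. Thus the univariate polynomial $\xi\mapsto P(p+\xi(y-p)/t)$ is bounded by $2$ on $[0,1]$, and it follows that $|P(y)|\le Ct^R$.

Together with (5), convexity and (2), this gives $\mathbb E_p[V^2\mid x]\le C$. Some $y^j$ falls outside $I$ with conditional probability at most $2kRe^{-2\Lambda}$. By Cauchy–Schwarz, $\mathbb E_p[\,|V-Y|\mid x]\le Ce^{-\Lambda}$. ∎

**One correction.** Let $\|g\|\le a$ and $0<\eta\le1$. Find $\sigma$ by Lemma 12, and then apply Lemma 13 with $n=\sigma$, using fresh rolls. This gives an estimator $(Y,\tau)$ with $|Y|\le C_Ra$. We claim that it and its mean $F$ satisfy
$$|g(p)-F(p)|\le\sup\{\operatorname{osc}_R(g;p,n):\psi(p,n)<K\eta\}+C2^{-\Lambda}a,\tag{6}$$
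$$\mathbb P_p(\tau\ge n)\le C\Lambda^{1+3A}\big(\psi(p,n)/\eta\big)^3,\tag{7}$$
$$\operatorname{osc}_R(F;p,n)\le Ca\Lambda^{1+3A}\big(\psi(p,n)/\eta\big)^3.\tag{8}$$

For (6), condition on $\sigma$ and use $\operatorname{osc}_R(g;\cdot,\cdot)\le a$ on the exceptional event of Lemma 12.

For (7), we have $\tau\le C'\Lambda\sigma$. If $n\le C'\Lambda$, then (7) follows from $\psi\gtrsim n^{-A}$ and $\eta\le1$. Otherwise let $m$ be the largest element of $D$ with $C'\Lambda m<n$. Then $\tau\ge n$ implies $\sigma>m$, and $\psi(p,m)\le C\Lambda^A\psi(p,n)$. Now apply Lemma 12.

Finally, $\psi^3$ is a rate of order $3A$, and $R>6A$. So (8) follows from (7) and Lemmas 5 and 8, used with order $3A$.

**Iteration.** Choose $\delta\in(0,\frac12)$ with $\delta\le f\le1-\delta$, and put $a_1=\delta/(2C_R)$. Let $Y_0=f(x)$, where $x$ is a sample of fixed size. Take this size so large that $F_0(p)=\mathbb E_pY_0$ satisfies $\|f-F_0\|\le a_1$.

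Put $g_1=f-F_0$. Lemma 8 gives $\operatorname{osc}_R(F_0;p,n)\lesssim n^{-A}$. Hence $\operatorname{osc}_R(g_1;\cdot,\cdot)\le C_f\psi$ for some $C_f\ge1$.

For a large integer $\Lambda\ge2$, to be fixed shortly, set
$$\varepsilon=2^{-\Lambda/2},\qquad a_i=a_1\varepsilon^{i-1},\qquad\eta_i=\frac{a_{i+1}}{2KC_f}.$$
Given $g_i$ with $\|g_i\|\le a_i$, let $(Y_i,\tau_i)$ be the correction with parameters $(g_i,a_i,\eta_i,\Lambda)$. Let $F_i$ be its mean, and put $g_{i+1}=g_i-F_i$.

We must check that $\|g_{i+1}\|\le a_{i+1}$. If $\psi(p,n)<K\eta_i$, then (8) applied to $F_1,\dots,F_{i-1}$ gives
$$\operatorname{osc}_R(g_i;p,n)\le C_fK\eta_i+C\Lambda^{1+3A}\sum_{1\le j<i}a_j\varepsilon^{3(i-j)}\le\tfrac12a_{i+1}+C\Lambda^{1+3A}\varepsilon^2a_i.$$
Since $2^{-\Lambda}=\varepsilon^2$, (6) yields
$$\|g_{i+1}\|\le\big(\tfrac12+C\Lambda^{1+3A}2^{-\Lambda/2}\big)a_{i+1},$$
with $C$ independent of $i$ and $\Lambda$. Fix $\Lambda$ so that the bracket is at most $1$. The induction closes, and $f=\sum_{i\ge0}F_i$.

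**The factory.** Let $b_i=C_Ra_i$ and $b=\sum_{i\ge1}b_i\le\delta$. Choose one of the following branches at random.

- With probability $1-2b$, compute $Y_0$ and output $1$ with probability $(Y_0-b)/(1-2b)$.
- With probability $2b_i$, for $i\ge1$, compute $Y_i$ and output $1$ with probability $\frac12(1+Y_i/b_i)$.

All these numbers lie in $[0,1]$, and every branch terminates. The output has mean
$$F_0-b+\sum_{i\ge1}(b_i+F_i)=f.$$
The first branch uses a fixed number of rolls. By (7), with constants now allowed to depend on $f$ and $\Lambda$,
$$\mathbb P_p(N\ge n)\lesssim n^{-A}+\sum_{i\ge1}a_i\min\big\{1,(\psi(p,n)/a_i)^3\big\}\lesssim\psi(p,n).$$
For the last step, split the sum according to whether $a_i\le\psi(p,n)$; both parts are geometric series. This completes the proof of Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** For a coin, (1) shows that
$$h(p,y)^2\asymp\min\Big\{|y-p|,\frac{(y-p)^2}{p(1-p)}\Big\}.$$
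Hence there are absolute constants $0<c<1<C$ with
$$\{y\in[0,1]:|y-p|\le c\Delta_n(p)\}\subset B_n(p)\subset\{y:|y-p|\le C\Delta_n(p)\}.\tag{9}$$
For $y\in B_m(p)$, comparing the lengths of $B_m(y)\subset B_{m/4}(p)$ gives $\Delta_m(y)\lesssim\Delta_m(p)$. Also $(m/n)\Delta_m\le\Delta_n\le(m/n)^{1/2}\Delta_m$ for $m\le n$. So $\Delta_n(p)$ is a rate of order $1$, and by Lemma 6, $\omega(\Delta_n(p))$ is an admissible rate of order $A$.

(a) By Theorem 1, simulability is equivalent to $\operatorname{osc}_r(f;p,n)\lesssim\omega(\Delta_n(p))$.

Whitney's theorem [DL, Ch. 6] states that on an interval $I$, polynomials of degree less than $r$ approximate $f$ within $C_r\omega_r(f,|I|)$. With (9), it shows that $\omega_r(f,t)\lesssim\omega(t)$ implies the oscillation bound.

Conversely, assume the oscillation bound. Let $0<t\le c/r$ and $[p,p+rt]\subset[0,1]$. Choose a real $n\ge1$ with $c\Delta_n(p)=rt$. By (9), the $r$th difference of $f$ at $p$ with step $t$ has absolute value at most $2^r\operatorname{osc}_r(f;p,n)\lesssim\omega(t)$. Larger $t$ are covered by the boundedness of $f$.

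(b) Apply (a) with $\omega(t)=\omega_r(f,t)+t^r$, with $A=r$, and with $2r+1$ in place of $r$. The hypotheses hold by the standard inequalities $\omega_r(f,\lambda t)\le(1+\lambda)^r\omega_r(f,t)$ and $\omega_{2r+1}\le2^{r+1}\omega_r$.

(c) Apply (a) with $\omega(t)=t^\alpha$. We use the following classical fact [DL, Chs. 2 and 6]. For any integer $r>\alpha$, the condition $\omega_r(f,t)=O(t^\alpha)$ describes $C^\alpha$ when $\alpha\notin\mathbb N$, and describes the functions in $C^{\alpha-1}$ with $f^{(\alpha-1)}$ in the Zygmund class when $\alpha\in\mathbb N$. This proves (c) and also recovers the main theorem of [HNP]. ∎

**Proof of Theorem 3.** By Lemma 5, $\Omega$ is a rate of order $A$. By its definition, $n^A\Omega(p,n)$ is nondecreasing in $n$.

(a) Let $u$ be the tail of the factory. Since $u^*\ge n^{-A}$, Lemmas 5 and 8 give $\Omega\le C_{A,r}u^*$. Apply Proposition 11.

(b) For $0<t\le1$ let $\omega(t)=\Omega(p^0,t^{-2})$. This function is nondecreasing and satisfies $\omega(\lambda t)\le\lambda^{2A}\omega(t)$ for $1\le\lambda\le1/t$. In particular it is continuous. Put
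$$\rho(y,n)=\max\{n^{-1/2},h(y,p^0)\},\qquad\varphi(y,n)=\min\Big\{\omega(\rho(y,n)),\ \sup_{x\in S}\Omega(x,n)\Big\}.$$
If $y\in B_m(p)$ and $m\le n$, then $\rho(y,m)\le2(n/m)^{1/2}\rho(p,n)$. So $\varphi$ is a rate of order $A$. By (R), $\Omega(y,n)\le\Omega(y,\rho(y,n)^{-2})\le H\omega(\rho(y,n))$, so $\Omega\lesssim\varphi$. Also $\varphi(p^0,n)=\Omega(p^0,n)$. By Theorem 1, it remains to check that $\varphi$ is admissible.

Let $K>\max(2,4^A)$, and let $n$ be critical for $(p,\eta,L)$ with witness $y$. The second entry of the minimum does not depend on the point, so
$$\omega(\rho(y,n))\le\eta,\qquad\omega(\rho(p,n))\ge K\eta.$$
With $\delta=\max\{t\le1:\omega(t)\le\eta\}$, this gives $\rho(y,n)\le\delta$ and $\rho(p,n)>2\delta$. Hence $n\ge\delta^{-2}$ and $h(p,y)>\delta$. Thus $\delta^{-2}\le n\le L\delta^{-2}$, which leaves at most $1+\log_4L$ values of $n$.

(c) The functions $\ell(n)$ and $n/\ell(n)$ are nondecreasing and at least $1$. So $\varphi(p,n)=\Omega(p,n/\ell(n))$ is a rate of order $A$, and $\varphi\ge\Omega$.

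Let $K>\max(2,H)$. If $n$ is critical with witness $y$, then $y\notin B_{n/\ell(n)}(p)$ by (R). Hence $\ell(n)<nh(p,y)^2\le L$, so $\log n<e^L$. At most $e^{2L}$ elements of $D$ satisfy this. Thus $\varphi$ is admissible, and Theorem 1 applies.

(d) Let $f(\frac12)=\frac12$ and
$$f(\tfrac12+t)=\frac12+\frac{\operatorname{sgn}t}{4\log(1/|t|)}\qquad(0<|t|\le\tfrac12).$$
We first prove two estimates:
$$\operatorname{osc}_r(f;\tfrac12,n)\gtrsim\frac1{\log n}\qquad\text{for large }n,\tag{10}$$
$$\Omega(\tfrac12+t,m)\lesssim\frac{(mt^2)^{-A}}{\log(1/t)}\qquad(0<t<\tfrac14,\ m\ge1).\tag{11}$$

For a small constant $c>0$, the functions $v\mapsto2\log n\cdot\big(f(\frac12+cv/\sqrt n)-\frac12\big)$ converge boundedly and pointwise to $\operatorname{sgn}v$ on $[-1,1]$. If (10) failed, then by (9) the sign function would be a pointwise limit of uniformly bounded polynomials of degree less than $r$. This is impossible.

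For (11), let $x\in B_l(\frac12+t)$ with $l\ge1$, and let $C_2$ be a large constant.

- If $l\ge C_2t^{-2}$, then $B_l(x)\subset[\frac12+\frac t2,\frac12+\frac{3t}2]$. There $|f^{(r)}|\lesssim t^{-r}/\log(1/t)$, so $\operatorname{osc}_r(f;x,l)\lesssim(lt^2)^{-r/2}/\log(1/t)$.
- If $l<C_2t^{-2}$, then $B_l(x)$ lies within $O(l^{-1/2})$ of $\frac12$, so $\operatorname{osc}_r(f;x,l)\lesssim1/\log(2l)$.

In both cases $l^A\operatorname{osc}_r(f;x,l)+1\lesssim t^{-2A}/\log(1/t)$. This proves (11).

Now suppose that a factory has tail $u(p,n)\lesssim\Omega(p,n/\ell_0(n))$. Let $K$ be an admissibility constant for $u^*$, given by Proposition 10. For large $X$ put
$$\lambda=\sup_{n\le X^2}\ell_0(n)=o(\log\log X).$$
The function $\Omega(p,\max(1,n/\lambda))$ satisfies (R) with the same $H$ as $\Omega$. Hence $u^*(p,n)\lesssim\Omega(p,n/\lambda)$ for $X\le n\le X^2$, with a constant independent of $X$.

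For such $n$ put $y_n=\frac12+\sqrt{b\lambda/n}$, where $b\ge1$ is fixed. For large $X$, Lemma 8, (10) and (11) give
$$u^*(\tfrac12,n)\ge\frac{c_3}{\log X},\qquad u^*(y_n,n)\le\frac{C_3b^{-A}}{\log X},\qquad n\chi^2(y_n|\tfrac12)=4b\lambda,$$
with $c_3,C_3>0$ independent of $b$ and $X$. Choose $b$ so that $C_3b^{-A}\le c_3/K$. Then every $n\in D\cap[X,X^2]$ is critical for $\big(\frac12,\,c_3/(K\log X),\,4b\lambda\big)$. Admissibility gives
$$\log_4X-1\le e^{4Kb\lambda}=(\log X)^{o(1)},$$
a contradiction. ∎

## 6. Proof of Theorem 4

In this section sums over $l,m,n$ run through $D$, and we write $o(p,n)=\operatorname{osc}_r(f;p,n)$. For a factory with tail $u$ we have $\mathbb E_pN^s\asymp\sum_nn^su(p,n)$.

If $v$ is nonincreasing in $n$, then $v^*(p,x)\le4^A\sum_{m\le x}(m/x)^AM_v(p,m)$. Since $s<A$, it follows that
$$\sum_nn^sv^*(p,n)\asymp\sum_mm^sM_v(p,m).\tag{12}$$
Also $M_o(p,m)\le o(p,m/4)$, and $o(p,1/4)=o(p,1)$. Therefore
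$$\Omega(p,x)\lesssim x^{-A}\Big(1+\sum_{m\le x}m^Ao(p,m)\Big)\qquad(x\ge1).\tag{13}$$

**Parts (a) and (b).** Given a factory, $\varphi=u^*$ is admissible and satisfies $\varphi\gtrsim o$. Bounding the supremum in Proposition 11 by a constant times the corresponding sum over $D$, we get
$$J_s(p)\lesssim\sum_nn^s\varphi(p,n)\lesssim\mathbb E_pN^s+p_{\min}^{-A}.$$
This proves necessity in both parts.

By (13), $\sum_nn^s\Omega(p,n)\lesssim1+J_s(p)$. So Theorem 3(b) gives sufficiency in (a). Theorem 1 gives sufficiency in (b).

For the last assertion of (b), note that $m\le n/\ell(n)$ implies $n\ge m\ell(m)$, and that
$$m^A\sum_{n\ge m\ell(m)}n^{s-A}\ell(n)^A\lesssim(m\ell(m))^s.$$
By (13), the factory of Theorem 3(c) therefore has $\mathbb E_pN^s\lesssim1+\sum_m(m\ell(m))^so(p,m)$.

**Part (c).** Let $\mathcal A_ng(p)$ be the $\mu$-average of $g\ge0$ over $B_n(p)$. If $y\in B_m(p)$ and $n\ge m$, then $B_n(y)\subset B_{m/4}(p)\subset B_{m/9}(y)$. The hypothesis on $\mu$ gives
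$$\mathcal A_ng(y)\lesssim(n/m)^\beta\mathcal A_{m/4}g(p).\tag{14}$$
We also use, for $g_m\ge0$,
$$\Big\|\sum_m\mathcal A_{m/4}g_m\Big\|_{L^q(\mu)}\lesssim\Big\|\sum_mg_m\Big\|_{L^q(\mu)}.\tag{15}$$
To prove (15), test against $w\ge0$ in the dual space $L^{q'}(\mu)$. Fubini's theorem and doubling give $\int w\,\mathcal A_ng\,d\mu\lesssim\int g\,\mathcal Mw\,d\mu$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. For a doubling measure, $\mathcal M$ is bounded on $L^{q'}$ when $1<q'\le\infty$ [CW].

*Necessity.* Let $m\ge4$, $W\ge1$ and $y\in B_m(p)$. By Lemma 7 with $r=1$,
$$u(y,m)\le u(x,m)+CW^{-1/2}M_u(p,m/4)\qquad(x\in B_{Wm}(y)).$$
Averaging over $x$ and using (14) gives
$$M_u(p,m)\le CW^\beta\mathcal A_{m/4}[u(\cdot,m)](p)+CW^{-1/2}M_u(p,m/4).$$
Fix $W$ with $4^sCW^{-1/2}\le\frac12$. Multiply by $m^s$, sum over $4\le m\le n$, absorb the last term, and let $n\to\infty$. With Lemma 8 and (12), this yields
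$$J_s(p)\lesssim\sum_mm^sM_u(p,m)\lesssim1+\sum_m\mathcal A_{m/4}[m^su(\cdot,m)](p).$$
By (15), $J_s\in L^q(\mu)$ whenever $p\mapsto\mathbb E_pN^s$ is in $L^q(\mu)$.

*Sufficiency.* Suppose $J_s\in L^q(\mu)$. Fix $0<a<s-\beta$ and put
$$v(p,n)=n^{-A}+\sup_{x\ge n}(x/n)^ao(p,x).$$
For every $z\in B_m(y)$ we have $o(y,m)\le o(z,m/4)$. Averaging over $z$ and using (14), we obtain
$$M_v(p,l)\lesssim l^{-A}+\sum_{j\ge0}4^{j(a+\beta)}\mathcal A_{l/4}\big[o(\cdot,4^{j-1}l)\big](p).\tag{16}$$
Taking $l=1$ shows that $v\lesssim1+\int J_s\,d\mu<\infty$.

The function $n^av(p,n)$ is nonincreasing in $n$. Since $a<A$, so is $n^av^*(p,n)$. By Lemmas 5 and 6, $v^*$ is an admissible rate of order $A$, and it dominates $o$. Theorem 1 gives a factory with rate $v^*$.

Finally, $\sum_ll^so(p,4^{j-1}l)\lesssim4^{-js}J_s(p)$. So (12), (15) and (16) give
$$\big\|\mathbb E_pN^s\big\|_{L^q(\mu)}\lesssim1+\sum_{j\ge0}4^{-j(s-a-\beta)}\|J_s\|_{L^q(\mu)}<\infty.\qquad∎$$
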